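\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\s}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
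\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\h}{\operatorname{H}^1_\sigma}
\newcommand{\Hone}{\operatorname{H}^1}
\newcommand{\kb}{\overline{k}}
\newcommand{\tw}[2]{{}^{#1}\!#2}

\title{Counting Torsors for Difference Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmayr and Wibmer classified the torsors of a difference algebraic group $G$ over a difference field $k$ by a cohomology set $\h(k,G)$. We describe this set, for every $G$, in terms of two algebraic groups. We then determine, in every characteristic, the difference fields over which it is finite for all $G$, and those over which it is trivial for all $\s$-connected $G$. Over the latter fields, which include the difference closed ones, the number of torsors is the number of stable conjugacy classes of an automorphism of a finite group. As an application we count $\s$-Picard-Vessiot rings.
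\end{abstract}

\maketitle

\section*{Introduction}

Torsors for groups defined by difference equations arise as solution rings in the Galois theory of linear differential equations with a discrete parameter (\cite{DHW}). The main theorem of A.~Bachmayr and M.~Wibmer in \cite{BW1} identifies the isomorphism classes of torsors for such a group $G$ over a difference field $(k,\s)$ with a cohomology set $\h(k,G)$. This set is a direct limit over all difference algebras, and its size cannot be read off from the definition.

For linear algebraic groups, two classical theorems control the size of $\Hone$. By Borel and Serre (\cite{BS}), $\Hone$ is always finite over a perfect field of type (F), i.e., one with finitely many extensions of each degree. By Lang (\cite{Lang}), $\Hone$ over a finite field depends only on the group of components. In this article we make the classification of Bachmayr and Wibmer explicit for all $G$ (Theorem \ref{thm: classification}), and we find exactly the difference fields over which each of the two classical theorems has a difference analog.

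Our main result (Theorem \ref{thm: finite}) says that $\h(k,G)$ is finite for every $G$ if and only if $k$ is perfect and of type (F), $\s$ is bijective, and three explicit families of sets are finite. These are the cokernels of additive difference operators on $k$, the cokernels of multiplicative difference operators on finite extensions of $k$, and the sets of twisted conjugacy classes in $\GL_n(k)$. There are such fields of every finite cohomological dimension.

Our second result (Theorem \ref{thm: Lang}) says that $\h(k,G)$ is trivial for every $\s$-connected $G$ if and only if $k$ is algebraically closed and the same sets are trivial. Difference closed fields are examples. Over such a field the $\s$-connected components of an arbitrary $G$ form a finite group $\Pi$ with an automorphism $s$, and we show that
\[|\h(k,G)|=\text{number of conjugacy classes of $\Pi$ that are stable under $s$}.\]
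Neither result places a restriction on the characteristic, and the groups need not be reduced or of finite order.

\medskip

The closest earlier work is \cite{BW2}. There Bachmayr and Wibmer characterize the difference fields of characteristic zero over which every torsor becomes trivial when $\s$ is replaced by a suitable power. Their conditions also concern linear and multiplicative equations; the need for the latter was found by Z.~Chatzidakis and A.~Pillay (\cite{CP}). Passing to a power of $\s$ identifies non-isomorphic torsors, so this characterization does not bound or count them. The classification in \cite{BW1} has been placed in a theory of sheaf cohomology by M.~Cha{\l}upnik and P.~Kowalski (\cite{CK}; see also \cite{Tom}). For differential fields, Pillay asked for an analog of the Borel--Serre theorem in \cite{Pil}, and finiteness over differentially large fields of type (F) is proved in \cite{LP}.

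Our method is to write $G$ as $\{g\in\G\mid \s(\pi(g))=\psi(g)\}$ for morphisms $\pi,\psi$ of algebraic groups, which is possible by a finiteness theorem of Wibmer (\cite{W1}). We reduce to the case that both morphisms are surjective. They then respect radicals and derived subgroups, so the ordinary structure theory of algebraic groups applies. For simple groups we adapt R.~W.~Richardson's tangent space argument (\cite{Ri1}); the Suzuki and Ree types need a separate proof. Our treatment of components uses the graphs that describe group shifts, as in B.~Kitchens' work \cite{Kit}.

\medskip

Section \ref{sec: background} collects the results that we quote. In Section \ref{sec: presentations} we classify torsors by orbit sets, and in Section \ref{sec: orbits} we state the conditions on $k$ and prove that they are necessary. Sections \ref{sec: solvable} and \ref{sec: semisimple} treat solvable and semisimple groups. The two main theorems are proved in Sections \ref{sec: finite} and \ref{sec: Lang}. The last section contains the application to $\s$-Picard-Vessiot rings.

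\section{Conventions and background}\label{sec: background}

We use the terminology of \cite{BW1}. Throughout, $k$ is a \emph{$\s$-field} of characteristic $p\geq0$, i.e., a field with an endomorphism $\s$. It is \emph{inversive} if $\s$ is bijective. We fix an algebraic closure $\kb$ and an extension of $\s$ to $\kb$. We write $\Fr$ for $a\mapsto a^p$ if $p>0$, and for the identity if $p=0$.

A \emph{$\s$-variety} $X$ is a functor on $k$-$\s$-algebras represented by a finitely $\s$-generated algebra $k\{X\}$. A \emph{$\s$-algebraic group} is a group object among $\s$-varieties. A \emph{$G$-torsor} is a $\s$-variety $X$ with $k\{X\}\neq0$ and a left action of $G$ for which $G\times X\to X\times X$, $(g,x)\mapsto(g.x,x)$ is an isomorphism.

An \emph{algebraic group} is an affine group scheme of finite type. For an endomorphism $\tau$ of $k$, we write $\tw{\tau}{\X}$ for the base change of a $k$-scheme $\X$ along $\tau$, and similarly for morphisms. There are natural maps $\tau\colon\X(k)\to\tw{\tau}{\X}(k)$, and $\s\colon\X(R)\to\tw{\s}{\X}(R)$ for every $k$-$\s$-algebra $R$.

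Let $A\neq0$ be a $k$-$\s$-algebra, $X$ a $G$-torsor and $x\in X(A)$. Let $x_1,x_2\in X(A\otimes_kA)$ be the images of $x$ under $a\mapsto1\otimes a$ and $a\mapsto a\otimes1$. The \emph{cocycle of $x$} is the element $\chi\in G(A\otimes_kA)$ with $x_1=\chi.x_2$.

\begin{thm}[{\cite[Theorems 4.1 and 5.2]{BW1}}]\label{thm: BW}
Sending a torsor to the class of the cocycle of one of its points is a bijection from the isomorphism classes of $G$-torsors to $\h(k,G)$. In particular, two torsors that have points with the same cocycle are isomorphic.
\end{thm}

For an algebraic group $\G$ we use faithfully flat descent in the following form. Every cocycle in $\G(A\otimes_kA)$ is the cocycle of a point of a $\G$-torsor. If $\psi\colon\G\to\G'$ is a morphism and the points $x\in\X(A)$, $x'\in\X'(A)$ of torsors for $\G$, $\G'$ have cocycles $\chi$, $\psi(\chi)$, then there is a unique $\psi$-equivariant $k$-morphism $\X\to\X'$ taking $x$ to $x'$.

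\begin{thm}[{\cite{BS}, \cite[III, \S4]{Serre}}]\label{thm: BS}
Let $\G$ be an algebraic group over a perfect field $C$ of type (F). Then $\Hone(C,\G)$ is finite, and $\G(C)$ has finitely many orbits on the $C$-points of any homogeneous space. In particular, a surjective morphism $\G\to\G'$ maps $\G(C)$ onto a subgroup of finite index in $\G'(C)$. If $\G$ is smooth and connected, its Cartan subgroups defined over $C$ fall into finitely many $\G(C)$-conjugacy classes.
\end{thm}

The references assume $\G$ smooth. Since $C$ is perfect, the general case follows by passing to reduced subschemes.

\begin{thm}[{\cite{St1}, \cite[III, \S2]{Serre}}]\label{thm: Steinberg}
A smooth connected algebraic group over a perfect field with absolute Galois group $\widehat{\Z}$ has a Borel subgroup defined over that field.
\end{thm}

\section{Presentations and torsors}\label{sec: presentations}

In this section we describe all torsors of all $\s$-algebraic groups. The $\s$-field $k$ is arbitrary.

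\begin{Def}
A \emph{presentation} $P=(\G,\cH,\pi,\psi)$ consists of algebraic groups $\G$ and $\cH$ over $k$, a faithfully flat morphism $\pi\colon\G\to\cH$ and a morphism $\psi\colon\G\to\tw{\s}{\cH}$. It presents the $\s$-algebraic group $G$ with
\[G(R)=\{g\in\G(R)\mid\s(\pi(g))=\psi(g)\}.\]
We call $P$ \emph{full} if $\G$ and $\cH$ are smooth and $\psi$ is surjective.
\end{Def}

\begin{lem}\label{lem: presentation}
Every $\s$-algebraic group has a presentation.
\end{lem}
\begin{proof}
By \cite[Proposition 2.16 and Theorem A]{W1}, $G$ is a $\s$-closed subgroup of some $\GL_n$, and its ideal is $\s$-generated by its elements of order at most $m$ for some $m\geq1$. Let $G[i]\subseteq\GL_n^{i+1}$ be the closed subgroup defined by the elements of order at most $i$ of this ideal. Put $\G=G[m]$, $\cH=G[m-1]$ and
\[\pi(g_0,\dots,g_m)=(g_0,\dots,g_{m-1}),\qquad\psi(g_0,\dots,g_m)=(g_1,\dots,g_m).\]
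The dual of $\pi$ is injective, so $\pi$ is faithfully flat. The map $\psi$ lands in $\tw{\s}{\cH}$ because the ideal is stable under $\s$. Finally, $g\mapsto(g,\s(g),\dots,\s^m(g))$ identifies $G$ with the presented group.
\end{proof}

For a $\G$-torsor $\X$, let $\overline{\X}=\ker(\pi)\backslash\X$ be the induced $\cH$-torsor and $x\mapsto\overline{x}$ the quotient map. A \emph{$P$-pair} $(\X,\varphi)$ consists of a $\G$-torsor $\X$ and a $\psi$-equivariant morphism $\varphi\colon\X\to\tw{\s}{\overline{\X}}$. An isomorphism $(\X,\varphi)\to(\X',\varphi')$ is an isomorphism $\Theta\colon\X\to\X'$ of $\G$-torsors with $\tw{\s}{\overline{\Theta}}\circ\varphi=\varphi'\circ\Theta$. The next theorem extends \cite[Theorem 6.2]{BW1}, which concerns the groups defined by an equation $\s^d(g)=\psi(g)$.

\begin{thm}\label{thm: classification}
Let $P$ be a presentation of $G$. For every $P$-pair $(\X,\varphi)$,
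\[X(R)=\{x\in\X(R)\mid\s(\overline{x})=\varphi(x)\}\]
defines a $G$-torsor. This gives a bijection from the isomorphism classes of $P$-pairs to $\h(k,G)$.
\end{thm}
\begin{proof}
\textit{First step: $X$ is a torsor.} For $x\in X(R)$ and $g\in\G(R)$ we have $g.x\in X(R)$ if and only if $g\in G(R)$. So it suffices to find a point of $X$ in a non-zero algebra. Let $\Omega=\kb^{\mathbb{N}}$, with $\s$ acting as the shift and $k$ embedded by $a\mapsto(\s^n(a))_n$. A point of $X(\Omega)$ is a sequence of points $x_n\in\tw{\s^n}{\X}(\kb)$ with $\overline{x_{n+1}}=\tw{\s^n}{\varphi}(x_n)$. Such sequences exist because $\X\to\overline{\X}$ is surjective.

\textit{Second step: Surjectivity.} Let $\chi\in G(A\otimes_kA)$ be the cocycle of a point of a given $G$-torsor. It is also the cocycle of a point $x\in\X(A)$ of a $\G$-torsor $\X$. The point $\s(\overline{x})$ of $\tw{\s}{\overline{\X}}$ has cocycle $\s(\pi(\chi))=\psi(\chi)$. By descent there is a $\psi$-equivariant $\varphi$ with $\varphi(x)=\s(\overline{x})$. Thus $x\in X(A)$, and $X$ is isomorphic to the given torsor by Theorem \ref{thm: BW}.

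\textit{Third step: Injectivity.} An isomorphism of pairs restricts to an isomorphism $X\to X'$. Conversely, suppose that an isomorphism $X\to X'$ takes $x\in X(\Omega)$ to $x'$. These points have the same cocycle, so there is an isomorphism $\Theta\colon\X\to\X'$ with $\Theta(x)=x'$. The $\psi$-equivariant morphisms $\tw{\s}{\overline{\Theta}}\circ\varphi$ and $\varphi'\circ\Theta$ both take $x$ to $\s(\overline{x'})$, so they are equal.
\end{proof}

For a presentation $P$ we will always write
\[B=\tw{\s}{\cH}(k),\qquad u=\psi\colon\G(k)\to B,\qquad v=\s\circ\pi\colon\G(k)\to B.\]
The group $\G(k)$ acts on $B$ by $b\cdot g=u(g)^{-1}b\,v(g)$. Let $\Orb(P)$ be the set of orbits.

\begin{cor}\label{cor: fibres}
The fibre of $\h(k,G)\to\Hone(k,\G)$ over the trivial class is $\Orb(P)$, where $b\in B$ corresponds to $X_b=\{x\in\G\mid\s(\pi(x))=\psi(x)b\}$. Every non-empty fibre is in bijection with $\Orb(\widetilde{P})$ for some presentation $\widetilde{P}$. If $k$ is algebraically closed, then $\h(k,G)=\Orb(P)$.
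\end{cor}
\begin{proof}
Let $(\X,\varphi)$ be a $P$-pair. Let $\widetilde{\G}$ and $\widetilde{\cH}$ be the automorphism groups of the torsors $\X$ and $\overline{\X}$, acting on the right. They are forms of $\G$ and $\cH$. The rules $\overline{xg}=\overline{x}\,\widetilde{\pi}(g)$ and $\varphi(xg)=\varphi(x)\widetilde{\psi}(g)$ define a presentation $\widetilde{P}$. Every $\psi$-equivariant morphism $\X\to\tw{\s}{\overline{\X}}$ has the form $\varphi_b(x)=\varphi(x)b$ for a unique $b\in\tw{\s}{\widetilde{\cH}}(k)$. These assertions are clear over any base on which $\X$ has a point, and they descend.

An element $g\in\widetilde{\G}(k)$ is an isomorphism $(\X,\varphi_b)\to(\X,\varphi_{b'})$ exactly when $b\,\s(\widetilde{\pi}(g))=\widetilde{\psi}(g)b'$. So the fibre over $\X$ is $\Orb(\widetilde{P})$. For $(\X,\varphi)=(\G,\psi)$ we have $\widetilde{P}=P$.
\end{proof}

\begin{ex}
Let $G$ consist of all $g\in\SL_n$ such that $g$ and $\s(g)$ have the same image in $\PGL_n$. As $\Hone(k,\SL_n)$ is trivial, $\h(k,G)$ is the quotient of $\PGL_n(k)$ by the action $b\mapsto g^{-1}b\,\s(g)$ of $\SL_n(k)$.
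\end{ex}

\section{Orbit sets and conditions on the base field}\label{sec: orbits}

For an automorphism $\Phi$ of an abstract group, let $\Orb(\Phi)$ be the set of \emph{$\Phi$-classes}, i.e., of orbits for the action $c\mapsto g^{-1}c\,\Phi(g)$ of the group on itself. We consider the following conditions on $k$.
\begin{enumerate}
\item[(F1)] The field $k$ is inversive, perfect and of type (F).
\item[(F2)] Every operator $L=\sum_{i,j\geq0}\lambda_{ij}\s^i\Fr^j$ with coefficients $\lambda_{ij}\in k$, not all zero, has finite cokernel on $k$. (The sum is finite, and only $j=0$ is allowed if $p=0$.)
\item[(F3)] For every finite Galois extension $K\subseteq\kb$ of $k$ with $\s(K)=K$ and every non-zero $f=\sum a_ix^i\in\Z[x]$, the map $f(\s)\colon y\mapsto\prod\s^i(y)^{a_i}$ has finite cokernel on $K^\times$.
\item[(F4)] For all $n,d\geq1$ and $m\in\Z$, the group $\GL_n(k)$ has finitely many $\s^d\Fr^m$-classes.
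\end{enumerate}
Let (T1) be the condition that $k$ is inversive and algebraically closed. Let (T2), (T3) and (T4) be the conditions that the sets in (F2), (F3) and (F4) have one element.

\begin{rem}\label{rem: char 0}
The $\tau$-classes in $\GL_n(k)$ correspond to the isomorphism classes of $n$-dimensional \emph{$\tau$-modules}, i.e., vector spaces with a $\tau$-semilinear bijection. A $\s^d$-module $M$ is a direct summand of the $\s^d$-module underlying the $\s$-module $\bigoplus_{i<d}\tw{\s^i}{M}$. By the Krull--Schmidt theorem, it therefore suffices to check (F4) and (T4) for $d=1$ when $p=0$.
\end{rem}

We first rewrite equations of higher order as presentations.

\begin{lem}\label{lem: higher order}
Let $k$ be inversive, let $\cK,\cL$ be smooth algebraic groups and let $d\geq1$. Put $\G=\prod_{i=0}^{d-1}\tw{\s^i}{\cK}$ and $\cH=\prod_{i=0}^{d-2}\tw{\s^i}{\cK}\times\tw{\s^{-1}}{\cL}$. Let $\lambda\colon\tw{\s^d}{\cK}\to\cL$ and $\mu\colon\G\to\cL$ be morphisms with $\lambda$ surjective, and let $y\in\cK(k)$ act on $\cL(k)$ by
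\[c\mapsto\mu(y,\s(y),\dots,\s^{d-1}(y))^{-1}\,c\,\lambda(\s^d(y)).\]
Then the set of orbits embeds into $\Orb(P)$ for a presentation $P=(\G,\cH,\pi,\psi)$, which is full if $\mu(y_0,\dots,y_{d-1})$ is a surjective function of $y_0$ alone.
\end{lem}
\begin{proof}
For $g=(y_0,\dots,y_{d-1})$ put
\[\pi(g)=(y_0,\dots,y_{d-2},\tw{\s^{-1}}{\lambda}(y_{d-1})),\qquad\psi(g)=(y_1,\dots,y_{d-1},\mu(g)).\]
Then $(1,\dots,1,c)\cdot g$ has the form $(1,\dots,1,c')$ if and only if $y_i=\s^i(y_0)$ for all $i$. In that case $c'$ is the image of $c$ under $y_0$.
\end{proof}

\begin{Def}
Let $k$ be perfect and inversive and let $\cK$ be a smooth algebraic group. An \emph{admissible automorphism} of $\cK$ is a map $\Phi=\eta\circ\tau\colon\cK(k)\to\cK(k)$, where $\tau=\s^d\Fr^m$ with $d\geq1$, $m\in\Z$, and $\eta\colon\tw{\tau}{\cK}\to\cK$ is a morphism of algebraic groups that is bijective on $\kb$-points. It is \emph{$\tau$-semilinear} if $\eta$ is an isomorphism. It acts on smooth closed subgroups by $\cN\mapsto\eta(\tw{\tau}{\cN})$.
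\end{Def}

\begin{cor}\label{cor: admissible}
If $\Phi$ is an admissible automorphism of $\cK$, then $\Orb(\Phi)$ embeds into $\Orb(P)$ for a full presentation whose groups are products of base changes of $\cK$ along automorphisms of $k$.
\end{cor}
\begin{proof}
By absorbing a relative Frobenius into $\eta$ we may assume $m\leq0$. Apply Lemma \ref{lem: higher order} to the groups $\tw{\Fr^m}{\cK}$ and $\cK$, with $\lambda=\eta$ and $\mu(y_0,\dots,y_{d-1})=\Fr^{-m}(y_0)$.
\end{proof}

\begin{prop}\label{prop: necessary}
If $\h(k,G)$ is finite for every $G$ that has a presentation with $\cH$ connected, then (F1)--(F4) hold. If all these sets are trivial, then (T1)--(T4) hold.
\end{prop}
\begin{proof}
For $\cH=1$, Theorem \ref{thm: classification} gives $\h(k,G)=\Hone(k,\G)$. For the symmetric group $S_n$ this set classifies \'etale algebras of degree $n$, and for $\alpha_p$ it is $k/k^p$. Moreover, $\Orb(\Ga,\Ga,\id,0)=k/\s(k)$. A subfield that is isomorphic to $k$ and has finite additive index equals $k$. This proves (F1), respectively (T1).

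By Corollary \ref{cor: fibres}, it remains to embed each set in (F2)--(F4) into some $\Orb(P)$ with $\cH$ connected. For (F4) use Corollary \ref{cor: admissible}. In (F2) and (F3) we may compose the operator with $\s$, so that its order $d$ is positive. We then apply Lemma \ref{lem: higher order}, with $\lambda$ the term of order $d$ and $\mu$ the inverse of the remaining terms. For (F2) we take $\cK=\cL=\Ga$. For (F3) we take the Weil restriction $\cK=\cL=\operatorname{R}_{K/k}\Gm$, and use $\s^i\colon K\to K$ to identify $\tw{\s^i}{\cK}$ with $\cK$.
\end{proof}

For the rest of this section $k$ is perfect and inversive. For $b\in B$ put $\psi_b(g)=b^{-1}\psi(g)b$ and $P_b=(\G,\cH,\pi,\psi_b)$. The map $c\mapsto bc$ carries the action defined by $P_b$ to the action defined by $P$.

\begin{lem}\label{lem: devissage}
Let $\G_1\subseteq\G$ and $\cH_1\subseteq\cH$ be normal closed subgroups with $\pi(\G_1)\subseteq\cH_1$ and $\psi(\G_1)\subseteq\tw{\s}{\cH_1}$. Let $\overline{P}$ be the induced presentation with groups $\G/\G_1$ and $\cH/\cH_1$, and put $B_1=\tw{\s}{\cH_1}(k)$.
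\begin{enumerate}[a)]
\item Assume (F1). If $\Orb(\overline{P})$ is finite and $\G_1(k)$ has finitely many orbits on each coset $bB_1$, then $\Orb(P)$ is finite.
\item Assume (T1). If $|\Orb(\overline{P})|=1$ and $\G_1(k)$ is transitive on $B_1$, then $|\Orb(P)|=1$.
\end{enumerate}
\end{lem}
\begin{proof}
In a), the image of $\G(k)$ in $(\G/\G_1)(k)$ has finite index by Theorem \ref{thm: BS}. So $\G(k)$ has finitely many orbits on $\tw{\s}{(\cH/\cH_1)}(k)$, and hence on its subset $B/B_1$. Thus there are finitely many cosets $bB_1$ such that every orbit in $B$ meets one of them. In b), $\G(k)\to(\G/\G_1)(k)$ is onto, so every orbit meets $B_1$.
\end{proof}

\begin{rem}\label{rem: functorial}
Surjective morphisms of smooth groups induce surjections on identity components. For connected groups they also induce surjections on radicals, unipotent radicals and derived subgroups, and for commutative groups on the subgroups of $p$-th powers. Suppose that $P$ is full and that $\G_1,\cH_1$ arise from $\G,\cH$ by one of these constructions. Then $\overline{P}$ and $(\G_1,\cH_1,\pi,\psi_b)$ are full, and the set of orbits of $\G_1(k)$ on $bB_1$ is $\Orb(\G_1,\cH_1,\pi,\psi_b)$.
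\end{rem}

\section{Solvable groups}\label{sec: solvable}

In this section we show that the first three conditions suffice for solvable groups.

\begin{prop}\label{prop: solvable}
Let $P$ be a full presentation with $\G^\circ$ solvable.
\begin{enumerate}[a)]
\item If (F1)--(F3) hold, then $\Orb(P)$ is finite.
\item If (T1)--(T3) hold and $\G$ is connected, then $|\Orb(P)|=1$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem: devissage} and Remark \ref{rem: functorial} we may assume that $\G$ is connected. By the same results and induction on $\dim\G$, we may assume that $\G$ is a torus, or is commutative, unipotent and killed by $p$. Since $k$ is perfect, a group of the second kind is a power of $\Ga$. The quotient $\cH$ is of the same kind as $\G$, and $\Orb(P)$ is the cokernel of the homomorphism $\Lambda\colon g\mapsto u(g)^{-1}v(g)$.

\textit{First case: $\G=\Ga^n$ and $\cH=\Ga^r$.} Let $D_0$ be the skew Laurent polynomial ring $k[\Fr^{\pm1}]$ if $p>0$, and $D_0=k$ if $p=0$. The skew Laurent polynomial ring $D=D_0[\s^{\pm1}]$ acts on $k$. It is a left and right Noetherian domain, so it has a skew field $Q$ of left and right fractions.

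We have $\Lambda=\s M-M'$, where $M,M'\in D_0^{r\times n}$ are the matrices of $\pi,\psi$. As $\pi$ is surjective, the rows of $M$ are left linearly independent over $D_0$. Looking at the highest power of $\s$ in a relation, we see that the rows of $\Lambda$ are left linearly independent over $D$, and hence over $Q$. So $\Lambda$ has a right inverse over $Q$. Clearing denominators on the right gives $\Lambda\Lambda'=L\cdot I_r$ with $\Lambda'\in D^{n\times r}$ and $0\neq L\in D$. After multiplying on the right by a monomial, $L$ is as in (F2). The image of $\Lambda$ contains $L(k)^r$, which proves both claims.

\textit{Second case: $\G$ and $\cH$ are tori.} Let $K$ be the compositum of all extensions of $k$ of degree at most $N$, with $N$ so large that $K$ splits $\G$ and $\cH$. By (F1), $K/k$ is finite and Galois, and $\s(K)=K$. The map $\Lambda$ extends to $\G(K)\to\tw{\s}{\cH}(K)$. In coordinates over $K$ it is given by a matrix $\s M-M'$, where $M,M'$ are integer matrices and $M$ has rank $r=\dim\cH$. Some $r\times r$ minor $f(\s)\in\Z[\s]$ is therefore non-zero. By Cramer's rule, $\Lambda(\G(K))$ contains $(f(\s)K^\times)^r$. This proves b), where $K=k$.

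In a), we see that $\Lambda(\G(K))$ has finite index in $\tw{\s}{\cH}(K)$. The norm from $K$ to $k$ commutes with $\Lambda$, because $\s$ normalizes $\Gal(K/k)$. So $\Lambda(\G(k))$ contains a subgroup of finite index in the group of norms in $B$. The group of norms contains all $[K:k]$-th powers, and these have finite index in $B$ by Theorem \ref{thm: BS}.
\end{proof}

Together with Corollary \ref{cor: admissible}, this gives:

\begin{cor}\label{cor: solvable}
Assume (F1)--(F3). If $\Phi$ is an admissible automorphism of a smooth group $\cK$ with $\cK^\circ$ solvable, then $\Orb(\Phi)$ is finite. \qed
\end{cor}

\section{Semisimple groups}\label{sec: semisimple}

Throughout this section $k$ is perfect and inversive. By a \emph{simple group} we mean a $k$-simple connected semisimple group of adjoint type.

\begin{lem}\label{lem: cycles}
Let $P$ be a full presentation with $\G$ and $\cH$ connected semisimple of adjoint type. There are admissible automorphisms $\Phi_1,\dots,\Phi_r$ of simple groups ($r\geq0$) such that $\Orb(P)\cong\prod_i\Orb(\Phi_i)$. If $k=\kb$ and each $\Phi_i$ stabilizes a Borel subgroup, then $\G$ has a Borel subgroup $\cB$ with $u(\cB)=v(\cB)$.
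\end{lem}
\begin{proof}
Write $\G=\prod_{i\in I}\G_i$ and $\tw{\s}{\cH}=\prod_{j\in J}\cH_j$ with simple factors. The images of the $\G_i$ in $\cH_j$ under $\psi$ are normal, commute with each other and generate $\cH_j$. So exactly one factor $\G_{\alpha(j)}$ has non-trivial image. The morphism $\G_{\alpha(j)}\to\cH_j$ is bijective on $\kb$-points, and thus gives a bijection $u_j$ on $k$-points. Since $\psi$ is surjective, $\alpha\colon J\to I$ is injective for dimension reasons. In the same way $\tw{\s}{\pi}$ yields an injection $\beta\colon J\to I$, and $v$ has bijective components $v_j\colon\G_{\beta(j)}(k)\to\cH_j(k)$.

Put $\Psi_j=u_j^{-1}v_j$. A power of the relative Frobenius of $\G_{\alpha(j)}$ factors through $u_j$. Hence $\Psi_j$ is $\s\Fr^{-N}$ followed by a bijective isogeny, for some $N$. If we identify $\cH_j(k)$ with $\G_{\alpha(j)}(k)$, the action of $\G(k)$ becomes
\[c_j\mapsto g_{\alpha(j)}^{-1}\,c_j\,\Psi_j(g_{\beta(j)}).\]
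Consider the directed graph with vertex set $I$ and an edge $j$ from $\beta(j)$ to $\alpha(j)$ for each $j\in J$. Its components are paths (possibly single vertices) and cycles, and $\Orb(P)$ is the product of their contributions.

Along a path we can make all $c_j$ trivial, one after the other. Along a cycle with consecutive edges $j_1,\dots,j_d$ we can do so for all edges but $j_d$. The elements that preserve this normalization are determined by their component at the vertex $\beta(j_1)$. The cycle therefore contributes $\Orb(\Phi)$ for the admissible automorphism $\Phi=\Psi_{j_d}\circ\dots\circ\Psi_{j_1}$.

For the last claim, choose a Borel subgroup at the first vertex of each component, $\Phi$-stable in the case of a cycle. Transport it along the edges by the $\Psi_j$, and let $\cB$ be the product.
\end{proof}

We recall the classification of isogenies $\eta$ between simple groups of the same type over $\kb$ (\cite[\S9.6]{Spr}, \cite[\S11]{St2}). For $p=0$ they are isomorphisms. For $p>0$, $\eta$ raises the parameter of the root group of $\alpha$ to a power $q(\alpha)$ of $p$. If $q$ is constant, $\eta$ is a power of the relative Frobenius followed by an isomorphism. Otherwise the type is $B_2$ or $F_4$ with $p=2$, or $G_2$ with $p=3$. Then $\eta$ exchanges long and short roots, and $q$ equals some $p^j$ on long roots and $p^{j+1}$ on short roots.

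Let $\Phi=\eta\circ\rho$ be an admissible automorphism of a simple group over $k$. The Galois group permutes the geometric simple factors transitively, so $\eta$ has the same exponents on all of them. Hence one of the following holds:
\begin{itemize}
\item $\Phi$ is $\tau$-semilinear for some $\tau=\rho\,\Fr^j$;
\item $\eta$ exchanges long and short roots, and $\Phi^2$ is $\tau$-semilinear for some $\tau=\rho^2\Fr^{2j+1}$. We then call $\Phi$ \emph{exceptional}.
\end{itemize}
In both cases we write $C=k^\tau$ for the fixed field, which is perfect. We will use the standard fact that the fixed vectors of a $\tau$-module $N$ form a $C$-space $N_0$ for which $N_0\otimes_Ck\to N$ is injective.

\begin{lem}\label{lem: fixed field}
If $k$ is of type (F), then so is $C$.
\end{lem}
\begin{proof}
Type (F) means that the absolute Galois group has finitely many continuous homomorphisms to each finite group. Let $k_0=\overline{C}\cap k$. Then $\Gal(\overline{C}/k_0)$ is a quotient of $\Gal(\kb/k)$, and $k_0/C$ is Galois with group topologically generated by $\tau$. A continuous homomorphism on $\Gal(\overline{C}/C)$ is determined by its restriction to $\Gal(\overline{C}/k_0)$ and its value at a lift of $\tau$.
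\end{proof}

\begin{prop}\label{prop: semilinear}
Assume (F1)--(F4). If $\Phi=\eta\circ\tau$ is a $\tau$-semilinear admissible automorphism of a simple group $\cS$, then $\Orb(\Phi)$ is finite.
\end{prop}
\begin{proof}
\textit{First step: Pass to a homogeneous space.} Embed $\cS$ into $\GL_V$, $V=\operatorname{Lie}(\cS)$, by the adjoint representation. Conjugation by the semilinear bijection $d\eta\circ\tau$ of $V$ extends $\Phi$ to $\End(V)$. By (F4), $\GL(V)$ has finitely many $\Phi$-classes. So it suffices to show that each of them contains finitely many $\Phi$-classes of $\cS(k)$. Replacing $\Phi$ by $\Phi_c\colon g\mapsto c\,\Phi(g)c^{-1}$ with $c\in\cS(k)$, we need only treat the class of $1$.

The quotient $\Y=\GL_V/\cS$ is smooth, and it is affine because $\cS$ is reductive (\cite{Ri2}). The map $\Phi$ acts semilinearly on $\Y$. For $h\in\GL(V)$ we have $h^{-1}\Phi(h)\in\cS(k)$ if and only if $h\cS\in\Y(k)^\Phi$. Let $E=\End(V)^\Phi$, a finite dimensional $C$-algebra. Replacing $h$ by $zhg$ with $z\in E^\times$ and $g\in\cS(k)$ does not change the $\Phi$-class of $h^{-1}\Phi(h)$ in $\cS(k)$. It thus suffices to show that $E^\times$ has finitely many orbits on $\Y(k)^\Phi$.

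For large enough $a$ and then $b$, the functions in $k[\Y]$ of the form $\det^{-a}f$, with $f$ a polynomial of degree at most $b$ on $\End(V)$, generate $k[\Y]$. They form a finite dimensional space that is stable under left translation and under $\Phi$. Its dual $N$ is a $\tau$-module and a representation of $\GL_V$, and we obtain a closed embedding $\Y\subseteq N$ compatible with both structures. Then $\Y(k)^\Phi\subseteq N_0=N^\Phi$. If $C$ is finite, so is $N_0$, and we are done. Assume from now on that $C$ is infinite.

\textit{Second step: Descend to $C$.} Let $\cZ$ be the algebraic group over $C$ of units of $E$. Then $\cZ_k\subseteq\GL_V$. The group $\cZ(C)=E^\times$ is Zariski dense in $\cZ_k$ and preserves $N_0$, so $\cZ$ acts on $N_0$ over $C$. Let $\Y_0$ be the Zariski closure of $\Y(k)^\Phi$ in the affine space $N_0$ over $C$. It is stable under $\cZ$, and $(\Y_0)_k\subseteq\Y$.

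\textit{Third step: Compare tangent spaces.} Let $y\in\Y(k)^\Phi$. The differential $\End(V)\to T_y\Y$ of the orbit map is surjective and commutes with $\Phi$. Its kernel $M$ is a $\tau$-module. By Corollary \ref{cor: solvable}, $M/(\Phi-1)M$ is finite. It is also a vector space over the infinite field $C$, so it is zero. Consequently $E\to(T_y\Y)^\Phi$ is surjective.

As $T_y\Y_0\subseteq(T_y\Y)^\Phi$, the orbit $\cZ y$ has dimension at least $\dim T_y\Y_0$. Its closure is therefore an irreducible component of $\Y_0$. Different orbits have different closures, so there are only finitely many orbits $\cZ y$ with $y\in\Y(k)^\Phi$. By Lemma \ref{lem: fixed field} and Theorem \ref{thm: BS}, $E^\times$ has finitely many orbits on the $C$-points of each.
\end{proof}

\begin{prop}\label{prop: exceptional}
Assume (F1)--(F4). If $\Phi=\eta\circ\rho$ is an exceptional automorphism of a simple group $\cS$, then $\Orb(\Phi)$ is finite.
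\end{prop}
\begin{proof}
\textit{First step: Reduce to the fixed group of $\Phi^2$.} The map $c\mapsto c\,\Phi(c)$ induces a map $\Orb(\Phi)\to\Orb(\Phi^2)$, whose target is finite by Proposition \ref{prop: semilinear}. After replacing $\Phi$ by some $\Phi_c$, it suffices to treat the fibre over the class of $1$. So we have to show that
\[J=\{c\in\cS(k)\mid c\,\Phi(c)=1\}\]
meets only finitely many $\Phi$-classes.

The set $J$ lies in $Z=\cS(k)^{\Phi^2}$. With the notation of the previous proof, applied to $\Phi^2$, we have $Z=\cS(k)\cap E^\times$. We may thus assume that $C$ is infinite. Let $\cA$ be the Zariski closure of $Z$ in $\cZ$. It is a smooth group over $C$, the group $\cA_k$ is the closure of $Z$ in $\cS$, and $\cA(C)=Z$. For $c\in J$ the map $\Phi_c$ preserves $Z$, and hence $\cA_k$ and $\cA_k^\circ$. Its square is the identity on $Z$.

\textit{Second step: For $c\in J$, the elements $x^{-1}\Phi_c(x)$ with $x\in\cA^\circ(C)$ are dense in $\cA^\circ_k$.} Since $C$ is infinite and $\rho^2\Fr^{2j+1}$ is the identity on $C$, the maps $\Fr^i$ and $\Fr^i\rho$ ($i\geq0$) are pairwise distinct on $C$. By independence of characters, no non-zero additive polynomial vanishes on the subgroup $\{(t,\rho(t))\mid t\in C\}$ of $\Ga^2$. So this subgroup is dense.

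The group $\cA^\circ$ is unirational over the perfect field $C$ (\cite[18.2]{Bor}). Using a dominant rational map from an affine space, we find that the points $(x,\rho(x))$ with $x\in\cA^\circ(C)$ are dense in $\cA_k^\circ\times\tw{\rho}{\cA_k^\circ}$. Now apply the morphism $(x,x')\mapsto x^{-1}c\,\eta(x')c^{-1}$, which maps this product onto $\cA_k^\circ$.

\textit{Third step: Reduce to normalizers of Cartan subgroups.} The regular elements of $\cA^\circ$ contain a dense open set, and each lies in a unique Cartan subgroup (\cite[12.3]{Bor}). Given $c\in J$, choose $x\in\cA^\circ(C)$ such that $y=x^{-1}\Phi_c(x)\in\cA^\circ(C)$ is regular. The Cartan subgroup containing $y$ is defined over $C$. It is stable under $\Phi_c$, since $\Phi_c(y)=y^{-1}$.

By Lemma \ref{lem: fixed field} and Theorem \ref{thm: BS}, the Cartan subgroups defined over $C$ are $Z$-conjugate to finitely many groups $\cC_1,\dots,\cC_r$. So after replacing $c$ by $z^{-1}c\,\Phi(z)\in J$ with $z\in Z$, we have $c\in J_i$ for some $i$, where
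\[J_i=\{c\in J\mid\Phi_c\text{ stabilizes }(\cC_i)_k\}.\]
Let $\cN_i$ be the reduced normalizer of $(\cC_i)_k$ in $\cA_k$. Its identity component is the nilpotent group $(\cC_i)_k$. If $c_i\in J_i$, then $J_i\subseteq\cN_i(k)c_i$, and $\Phi_{c_i}$ restricts to an admissible automorphism of $\cN_i$. By Corollary \ref{cor: solvable}, $\cN_i(k)$ has finitely many $\Phi_{c_i}$-classes. Hence $\cN_i(k)c_i$ meets finitely many $\Phi$-classes.
\end{proof}

The next proposition is needed in Section \ref{sec: Lang}. The second half of its proof adapts the usual construction of absolute flags for a polarity of a generalized polygon.

\begin{prop}\label{prop: Borel}
Assume (T1) and (T4). Then every admissible automorphism $\Phi$ of a simple group $\cS$ stabilizes a Borel subgroup.
\end{prop}
\begin{proof}
Suppose first that $\Phi$ is $\tau$-semilinear. By (T4), every $\tau$-module has a basis of fixed vectors. For $k^n$ with the map $(y_1,\dots,y_n)\mapsto(\tau(y_n),\tau(y_1),\dots,\tau(y_{n-1}))$, this says that $[k^{\tau^n}:C]=n$. As $\overline{C}\subseteq k$, the group $\Gal(\overline{C}/C)$ is topologically generated by $\tau$. It is therefore $\widehat{\Z}$.

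A fixed basis of $\operatorname{Lie}(\cS)$ embeds $\cS$ into some $\GL_n$ in such a way that $\Phi$ is $\tau$ applied to the entries. The ideal of $\cS$ is then $\tau$-stable, so $\cS$ is defined over $C$. By Theorem \ref{thm: Steinberg} it has a Borel subgroup defined over $C$, and this subgroup is $\Phi$-stable.

Now let $\Phi$ be exceptional. It acts on relative positions of Borel subgroups by an automorphism $w\mapsto w^*$ of the Weyl group of order two. This automorphism preserves the set of simple reflections and exchanges the long and the short ones. In particular, a simple reflection $t$ is never conjugate to $t^*$.

By the first case there are $\Phi^2$-stable Borel subgroups. Choose one, $\cB$, such that the relative position $w$ of $(\cB,\Phi\cB)$ has minimal length. Then $w^*=w^{-1}$. Suppose that $w\neq1$, and choose a simple reflection $t$ with $\ell(tw)<\ell(w)$. Then also $\ell(wt^*)<\ell(w)$. By the exchange condition, either $tw=wt^*$ or $w'=twt^*$ has length $\ell(w)-2$. The first alternative would make $t$ and $t^*$ conjugate, so the second holds.

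Hence there is a unique chain $\cB,\cB_1,\cB_2,\Phi\cB$ with consecutive relative positions $t,w',t^*$. Since $(w')^*=(w')^{-1}$, applying $\Phi$ and reversing the order gives another such chain. So $\Phi\cB_1=\cB_2$ and $\Phi\cB_2=\cB_1$. Thus $\cB_1$ is $\Phi^2$-stable and $(\cB_1,\Phi\cB_1)$ has position $w'$, which contradicts minimality.
\end{proof}

\section{The finiteness theorem}\label{sec: finite}

We can now prove our main result.

\begin{thm}\label{thm: finite}
Let $k$ be any $\s$-field. Then $\h(k,G)$ is finite for every $\s$-algebraic group $G$ over $k$ if and only if $k$ satisfies (F1)--(F4).
\end{thm}
\begin{proof}
The conditions are necessary by Proposition \ref{prop: necessary}. Assume that they hold. By Lemma \ref{lem: presentation}, Corollary \ref{cor: fibres} and Theorem \ref{thm: BS}, it suffices to show that $\Orb(P)$ is finite for every presentation $P$.

\textit{First step: $P$ is full.} We apply Lemma \ref{lem: devissage} three times. Taking identity components, we reduce to connected groups. Taking radicals and using Proposition \ref{prop: solvable}, we reduce to semisimple groups. Taking scheme theoretic centers, which are finite and are mapped into centers by $\pi$ and $\psi$, we reduce to adjoint groups. Now Lemma \ref{lem: cycles} and Propositions \ref{prop: semilinear} and \ref{prop: exceptional} apply.

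\textit{Second step: $P$ is arbitrary.} Passing to reduced subgroups does not change $\Orb(P)$, so we assume that $\G$ and $\cH$ are smooth. Define $\cH'\subseteq\cH$ by $\tw{\s}{\cH'}=\psi(\G)$, and put
\begin{equation}\label{eq: contraction}
P'=(\pi^{-1}(\cH')_{\mathrm{red}},\cH',\pi,\psi).
\end{equation}
If $P$ is not full, then $\cH'\neq\cH$, and the same holds for each $P_b$. By induction on the dimension and then the number of components of $\cH$, we may assume that all $\Orb((P_b)')$ are finite.

By Theorem \ref{thm: BS}, $B$ is a finite union of cosets $b_iv(\G(k))$. The element $b_iv(g)$ lies in the orbit of $u(g)b_i=b_i\psi_{b_i}(g)$. Hence the images of the maps $\Orb((P_{b_i})')\to\Orb(P)$, $c\mapsto b_ic$, cover $\Orb(P)$.
\end{proof}

The following example shows that the theorem applies to fields far from algebraically closed. The approximation argument in it is standard for valued difference fields (cf.\ \cite{Pal}).

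\begin{ex}\label{ex: Hahn}
Let $E$ be a $\s$-field of characteristic zero that satisfies (T1)--(T4), for instance a $\s$-closed one (Theorem \ref{thm: Lang}). Let $\theta>1$ be a transcendental real number and $\ell$ a prime. Embed $\Q(\theta)$ into $\Q_\ell$ so that $\theta$ becomes a unit, and put $O=\Q(\theta)\cap\Z_\ell$. For a free $O$-submodule $\Gamma\subseteq\mathbb{R}$ of finite rank $r$, consider the field of Hahn series
\[k=E((t^\Gamma)),\qquad\s\Big(\sum a_\gamma t^\gamma\Big)=\sum\s(a_\gamma)t^{\theta\gamma}.\]
We claim that $k$ satisfies (F1)--(F4). Its finite extensions are the fields $E((t^{\Gamma'}))$ with $\Gamma\subseteq\Gamma'\subseteq\ell^{-n}\Gamma$, and we extend $\s$ by the same formula. Each $\Gamma'$ is again a free $O$-module, so what we prove for $k$ holds for these fields too. The absolute Galois group of $k$ is $\Z_\ell^r$. Thus (F1) holds, and $k$ has cohomological dimension $r$.

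Let $L=\sum\lambda_i\s^i\neq0$. The function $h(\gamma)=\min_i(\val(\lambda_i)+\theta^i\gamma)$ is an increasing bijection of $\Gamma$. For $c\in E$ we have $L(ct^\gamma)=L_\gamma(c)t^{h(\gamma)}+\text{higher terms}$, where $L_\gamma$ is a non-zero linear difference operator over $E$, hence surjective. So the leading term of any $a\in k^\times$ can be removed by subtracting some $L(ct^\gamma)$. We repeat this transfinitely. The exponents used increase strictly, so the partial sums are Hahn series and the process ends. We obtain $y$ with $L(y)=a$ and $h(\val y)=\val a$. This gives (T2).

Next, $k^\times=t^\Gamma\times E^\times\times(1+\mathfrak{m})$, where $\mathfrak{m}$ is the maximal ideal. On the first factor $f(\s)$ has the finite cokernel $\Gamma/f(\theta)\Gamma$. It is surjective on the second factor. It is surjective on the third by the previous paragraph, since the logarithm identifies $1+\mathfrak{m}$ with $\mathfrak{m}$. This gives (F3).

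For (F4), fix $n$ and put $e=\prod_{j=1}^n(\theta^j-1)$. Suppose that $L$ has order at most $n$ and at least two terms. The minimum defining $h$ is attained twice at some real $\gamma$, and $\gamma\in e^{-1}\Gamma$. Then $L_\gamma$ has at least two terms, so it has a root $c\in E^\times$. In $E((t^{e^{-1}\Gamma}))$ we can solve $L(y)=L(ct^\gamma)$ with $\val y>\gamma$, and $ct^\gamma-y$ is a non-zero root of $L$. Every simple $\s$-module of dimension at most $n$ is defined by such an $L$, so it acquires a trivial quotient over this field.

After $n$ such steps we reach $K=E((t^{e^{-n}\Gamma}))$. For every $n$-dimensional $\s$-module $M$ over $k$, all composition factors of $M\otimes_kK$ are trivial. Since $\s-1$ is surjective on $K$, we get $M\otimes_kK\cong K^n$. As $k$ is a direct summand of the $\s$-module $K$, the module $M$ is a direct summand of $K^n$ viewed over $k$. By the Krull--Schmidt theorem there are finitely many such $M$. Now (F4) follows from Remark \ref{rem: char 0}.

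If we take $\theta=2$ and $\Gamma=\Q$ instead, the same arguments give (F1), (F2) and (F4), but (F3) fails for $f=x-2$. This is the operator used in \cite{CP}.
\end{ex}

\section{$\h(k,G)$ and the $\s$-connected components}\label{sec: Lang}

In this section we prove the analog of Lang's theorem and its converse. We recall some notions from \cite[Section 3]{W2}. A $\s$-algebraic group is \emph{strongly $\s$-\'etale} if its coordinate ring is a finite \'etale $k$-algebra on which $\s$ is injective, and stays so after every extension of $\s$-fields. We denote by $G\to\pi_0^\s(G)$ the universal morphism from $G$ to such a group. The group $G$ is \emph{$\s$-connected} if $\pi_0^\s(G)=1$.

Under (T1), the strongly $\s$-\'etale groups are the groups $G_{\Pi,s}$ presented by $(\Pi,\Pi,\id,s)$, where $\Pi$ is a finite constant group and $s$ is an automorphism of $\Pi$. The coordinate ring of $G_{\Pi,s}$ consists of the functions $f\colon\Pi\to k$, with $\s(f)(x)=\s(f(s(x)))$. For a presentation $P$ we put $B^\circ=\tw{\s}{\cH^\circ}(k)$.

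\begin{lem}\label{lem: components}
Assume (T1) and let $P$ present $G$. The morphisms $G\to G_{\Pi,s}$ correspond bijectively to the homomorphisms $r\colon B\to\Pi$ with
\begin{equation}\label{eq: r}
r(B^\circ)=1\quad\text{and}\quad r\circ u=s\circ r\circ v.
\end{equation}
The induced map on $\h$ takes the class of $X_b$ to the class of $X_{r(b)}$. The morphism $G\to\pi_0^\s(G)$ corresponds to $B\to B/N_P$, where $N_P$ is the smallest normal subgroup $N\supseteq B^\circ$ of $B$ with $u^{-1}(N)=v^{-1}(N)$.
\end{lem}
\begin{proof}
Note that $v$ is surjective. The group scheme $\operatorname{Spec}k\{G\}$ is the inverse limit of the closed subgroups $\G_n\subseteq\prod_{i=0}^n\tw{\s^i}{\G}$ defined by $\tw{\s^{i+1}}{\pi}(x_{i+1})=\tw{\s^i}{\psi}(x_i)$. Writing $x_i=\s^i(g_i)$, we identify its group of $k$-points with
\[W=\{(g_i)_{i\geq0}\in\G(k)^{\mathbb{N}}\mid v(g_{i+1})=u(g_i)\text{ for all }i\}.\]
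This group maps onto each $\G_n(k)$, so idempotents of $k\{G\}$ are determined by their values on $W$. If $S$ is the shift on $W$, then $\s(f)(x)=\s(f(Sx))$ for $f\in k\{G\}$ and $x\in W$. Hence a morphism $G\to G_{\Pi,s}$ is the same as a homomorphism $\gamma\colon W\to\Pi$ that comes from a morphism $\G_n\to\Pi$ for some $n$ and satisfies $\gamma S=s\gamma$.

If $r$ satisfies (\ref{eq: r}), then $\gamma((g_i))=r(v(g_0))$ is of this kind. Conversely, let $\gamma$ be given, and let $x=(g_i)\in W$ satisfy $v(g_0)=1$. Putting $n+1$ ones in front of $x$ gives an element $x'\in W$ with $\gamma(x')=1$. So $\gamma(x)=s^{n+1}(\gamma(x'))=1$. Therefore $\gamma((g_i))=r(v(g_0))$ for a unique homomorphism $r$. It is trivial on $B^\circ$ because $\G_n^\circ$ maps onto $\cH^\circ$, and $\gamma S=s\gamma$ gives the second condition in (\ref{eq: r}).

The morphism $\G\to\Pi$ given on $k$-points by $r\circ v$ restricts to $G\to G_{\Pi,s}$, and it maps $X_b$ equivariantly into $X_{r(b)}$. This proves the second claim. Finally, the kernel $N$ of any $r$ as in (\ref{eq: r}) satisfies $u^{-1}(N)=v^{-1}(N)$, so it contains $N_P$. On the finite group $B/N_P$, the rule $v(g)\mapsto u(g)$ defines an injective endomorphism, hence an automorphism. This proves the last claim.
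\end{proof}

A $\s$-field is \emph{$\s$-closed} (or difference closed) if it is existentially closed among $\s$-fields. By \cite[\S1]{CH}, such a field satisfies (T1) and has the following property. If $\X$ is an irreducible variety, every irreducible closed subvariety of $\X\times\tw{\s}{\X}$ that dominates both factors contains a point $(x,\s(x))$.

\begin{prop}\label{prop: Lang}
Assume that $k$ satisfies (T1)--(T4) or is $\s$-closed. Then $|\Orb(P)|=1$ for every full presentation $P$ with $\G$ connected.
\end{prop}
\begin{proof}
Let $b\in B$, and assume first (T1)--(T4). The Borel subgroups of a connected group correspond bijectively to those of its adjoint semisimple quotient. So Lemma \ref{lem: cycles} and Proposition \ref{prop: Borel} give a Borel subgroup $\cB$ of $\G$ with $u(\cB)=v(\cB)$. Applied to $P_b$, they give a Borel subgroup $\cB'$ with $b^{-1}u(\cB')b=v(\cB')$. Write $\cB'=g\cB g^{-1}$. Then $b\cdot g$ normalizes the Borel subgroup $v(\cB)$, and so lies in it. By Proposition \ref{prop: solvable}, applied to the full presentation $(\cB,\pi(\cB),\pi,\psi)$, it lies in the orbit of $1$.

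For $\s$-closed $k$ we use the standard argument. The subgroup of $\G\times\tw{\s}{\G}$ defined by $\tw{\s}{\pi}(g')=\psi(g)$ maps onto both factors, and so does its reduced identity component. A translate of this component is contained in the set defined by $\tw{\s}{\pi}(g')=\psi(g)b$. It contains a point $(g,\s(g))$, and then $b=u(g)^{-1}v(g)$.
\end{proof}

\begin{thm}\label{thm: Lang}
For any $\s$-field $k$ the following are equivalent:
\begin{enumerate}[a)]
\item $\h(k,G)$ is trivial for every $\s$-connected $\s$-algebraic group $G$ over $k$.
\item $k$ is algebraically closed and inversive, and $\h(k,G)\to\h(k,\pi_0^\s(G))$ is bijective for every $\s$-algebraic group $G$ over $k$.
\item $k$ satisfies (T1)--(T4).
\end{enumerate}
Every $\s$-closed field has these properties.
\end{thm}
\begin{proof}
Clearly b) implies a). Suppose that $G$ has a presentation with $\cH$ connected. By Lemma \ref{lem: components}, $G$ becomes $\s$-connected over an algebraically closed inversive extension of $k$. A non-trivial morphism to a strongly $\s$-\'etale group would stay non-trivial over this extension, so $G$ is $\s$-connected. Hence a) implies c) by Proposition \ref{prop: necessary}.

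It remains to deduce b) when $k$ satisfies c) or is $\s$-closed. Let $P$ present $G$, and let $r\colon B\to\Pi=B/N_P$ and $s$ be as in Lemma \ref{lem: components}. We have to show that $r$ induces a bijection $\Orb(P)\to\Orb(\Pi,\Pi,\id,s)$. This assertion only involves $k$-points, so we may assume that $\G$ and $\cH$ are smooth.

\textit{First step: Reduce to full presentations.} Let $P'$ be as in (\ref{eq: contraction}). Its orbit set is that of $v^{-1}(B')$ acting on $B'=u(\G(k))$. Every element of $B$ has the form $v(g)$, and so lies in the orbit of $u(g)\in B'$. If $b$ and $b\cdot g$ both lie in $B'$, then $v(g)\in B'$. Thus $\Orb(P')\to\Orb(P)$ is bijective.

Moreover, every homomorphism $r'$ that satisfies (\ref{eq: r}) for $P'$ extends uniquely to one for $P$, by the formula $r(v(g))=s^{-1}(r'(u(g)))$. This is well defined, because $v(g)=1$ implies $r'(u(g))=s(r'(v(g)))=1$. It is trivial on $B^\circ=v(\G^\circ(k))$, because $u(\G^\circ(k))=(B')^\circ$. So the universal homomorphisms for $P$ and $P'$ correspond, and we may replace $P$ by $P'$. After finitely many replacements $P$ is full.

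\textit{Second step: The orbits are unions of cosets of $N_P$.} By Proposition \ref{prop: Lang} and Remark \ref{rem: functorial}, $\G^\circ(k)$ is transitive on each coset of $B^\circ$. Let $N\supseteq B^\circ$ be maximal among the normal subgroups of $B$ such that every orbit is a union of $N$-cosets. If $v(g)\in N$, then $u(g)^{-1}b$ lies in the orbit of $b$ for every $b$. So the orbits are stable under multiplication by $u(v^{-1}(N))$, which is normal since $u$ is surjective. By maximality $v^{-1}(N)\subseteq u^{-1}(N)$. The opposite inclusion follows in the same way, so $N\supseteq N_P$.

Finally, $r(b\cdot g)=s(y)^{-1}r(b)y$ with $y=r(v(g))$, and $r\circ v$ is surjective. The claim follows.
\end{proof}

\begin{cor}\label{cor: count}
Let $k$ be as in Theorem \ref{thm: Lang}, let $G$ be a $\s$-algebraic group over $k$ and write $\pi_0^\s(G)=G_{\Pi,s}$. Then $|\h(k,G)|$ is the number of $s$-stable conjugacy classes of $\Pi$. All $G$-torsors are trivial if and only if $\pi_0^\s(G)(k)=1$.
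\end{cor}
\begin{proof}
We count the orbits of the action $x\mapsto s(y)^{-1}xy$ of $\Pi$ on itself. An element $y$ has a fixed point only if $s(y)$ is conjugate to $y$, and then its fixed points form a coset of its centralizer. The first claim thus follows from Burnside's lemma. The action is transitive if and only if the stabilizer of $1$ is trivial. This stabilizer is the fixed group of $s$, which is $G_{\Pi,s}(k)$.
\end{proof}

\section{The number of $\s$-Picard-Vessiot rings}

Let $K$ be a $\delta\s$-field of characteristic zero with $\s$-field of constants $k=K^\delta$, and let $A\in K^{n\times n}$. As in \cite[Section 7]{BW1}, a \emph{$\s$-Picard-Vessiot ring} for $\delta(y)=Ay$ is a $\delta$-simple $K$-$\delta\s$-algebra with constants $k$ that is $\s$-generated by the entries of a fundamental solution matrix and the inverse of its determinant. For $\s$-closed $k$, such rings are known to become isomorphic when $\s$ is replaced by a power (\cite[Corollary 1.17]{DHW}), and the power can be chosen uniformly (\cite{BW2}). We can now count them without changing $\s$.

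\begin{thm}
Let $R$ be a $\s$-Picard-Vessiot ring for $\delta(y)=Ay$ with $\s$-Galois group $G$.
\begin{enumerate}[a)]
\item If $k$ satisfies (F1)--(F4), the equation has finitely many $\s$-Picard-Vessiot rings up to isomorphism.
\item Suppose that $k$ satisfies (T1)--(T4), for example that $k$ is $\s$-closed, and write $\pi_0^\s(G)=G_{\Pi,s}$. Then the number of isomorphism classes is the number of $s$-stable conjugacy classes of $\Pi$. In particular, $R$ is unique up to isomorphism if and only if $s$ fixes no non-trivial element of $\Pi$.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite[Theorem 7.4]{BW1}, the isomorphism classes are in bijection with $\h(k,G)$. Apply Theorem \ref{thm: finite} and Corollary \ref{cor: count}.
\end{proof}

\end{document}
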